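# CROSSING CHANGES, THE HEISENBERG GROUP AND UNDECIDABILITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that no algorithm computes the least total number of crossing changes that makes three given links in $S^3$ equal. It is even undecidable whether three links have a median in the Gordian metric, when two of the links are fixed and all three mutual distances are known. The proof encodes equations in the Heisenberg group in the positions of clasps. The corresponding problem for two links, which contains the computation of unknotting numbers, remains open.

## 1. Introduction

The *Gordian distance* $d(L,L')$ of two links with the same number of components is the least number of crossing changes turning one into the other [Mu]. The distance of a knot from the unknot is its unknotting number. Since Wendt [We], these numbers have been calculated by finding a good sequence of crossing changes, and then an invariant which excludes a shorter one. Stoimenow [St] did this with polynomial values and the linking form. For recent work on obstructions and on links, see [BP, BDMV].

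Behind such calculations lies the question whether some procedure always succeeds. No algorithm for the unknotting number is known (see [La]), and the failure of additivity [BH] shows how unexpected a shortest sequence can be. The closest earlier negative results known to me concern complexity: the unlinking number is NP-hard [KT, MRST].

Here we prove that an algorithm cannot exist once three links are compared instead of two. Put
$$m(L_1,L_2,L_3)=\min_L\ \bigl(d(L,L_1)+d(L,L_2)+d(L,L_3)\bigr).$$
Then $m(L_1,L_2,L_2)=d(L_1,L_2)$, and the triangle inequality gives
$$2\,m(L_1,L_2,L_3)\ \ge\ d(L_1,L_2)+d(L_2,L_3)+d(L_3,L_1).$$
Equality holds exactly if the triple has a *median*, that is, a link which lies on a shortest sequence between each two of the $L_i$.

**Theorem 1.1.** *Let $\mathcal S\subset\mathbb N$ be recursively enumerable. There are an integer $s$, links $L_1,L_2$, and a computable sequence of links $L_3(n)$, such that:*

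*(a) For every $n$ we have $d(L_1,L_2)=d(L_1,L_3(n))=2s+2$ and $d(L_2,L_3(n))=2s$.*

*(b) We have $m(L_1,L_2,L_3(n))=3s+2$ if and only if $n\in\mathcal S$.*

Choosing $\mathcal S$ non-recursive, we obtain:

**Corollary 1.2.** *The function $m$ is not computable. No algorithm decides whether three links, given by diagrams, have a median.*

So no effective list of obstructions, whatever invariants it uses, can detect all triples without a median. Further consequences are given in §7. Our links have many components, and the proof needs all three of them. It does not decide whether $d$ or the unknotting number is computable.

The links $L_i$ are built from a graph whose edges have three colours, and each of them contains two of the colours. Linking numbers force a median to contain all three. Fitting the colours together then amounts to solving a system of equations. Two self-crossing changes ensure that the system has to be solved in the Heisenberg group, where solvability is undecidable.

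## 2. Preliminaries and notation

Links are smooth, unoriented, and considered up to isotopy of $S^3$. Until §7 their components carry labels, which all isotopies and crossing changes respect. The labels are removed in §7, so that Theorem 1.1 concerns ordinary links.

A crossing change between two different components alters their linking number by $1$, and preserves all other linking numbers and all knot types of components. A *self-crossing change* preserves all linking numbers. It can alter only the knot type of the component involved, and changes its signature by at most $2$ [Ms]. Links related by self-crossing changes are called *homotopic* [Mi].

We write $[g,h]=ghg^{-1}h^{-1}$. The following fact is standard.

**Lemma 2.1.** *Let $L'$ arise from $L$ by a crossing change in a ball $\beta$, and let $\Pi=\pi_1(S^3\setminus(L\cup\beta))$. Then $\Pi$ surjects onto both link groups. The kernel of $\Pi\to\pi_1(S^3\setminus L')$ maps onto the normal closure in $\pi_1(S^3\setminus L)$ of the commutator of the meridians of the two strands in $\beta$.*

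**Proof.** The complement of either tangle in $\beta$ has a free group on two meridians, and the group of the four-punctured sphere surjects onto it. Gluing the two tangles gives the Hopf link, whose group is $\mathbb Z^2$. Hence the kernel of one surjection maps onto the commutator subgroup under the other. Now apply van Kampen's theorem. $\square$

## 3. The Heisenberg group

Let $H$ be the group of upper unitriangular integer $3\times3$ matrices. With $E_{ij}$ the matrix units, put
$$\xi=1+E_{12},\qquad \eta=1+E_{23},\qquad \zeta=[\xi,\eta]=1+E_{13}.$$
We have
$$[p,q]=\zeta^{\,p_{12}q_{23}-q_{12}p_{23}}\tag{1}$$
and
$$H=\bigl\langle\,\xi,\eta\ \bigm|\ [\xi,\eta\xi\eta^{-1}],\ [\eta,\xi\eta\xi^{-1}]\,\bigr\rangle ,\tag{2}$$
since the two relations say that $\zeta$ is central.

Arithmetic was interpreted in $H$ by Mal'cev [Mal], and the undecidability of systems of equations in $H$ is proved in [DLS]. We need systems of a special shape, so we include the argument.

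**Lemma 3.1.** *Let $\mathcal S\subset\mathbb N$ be recursively enumerable. There is a finite system*
$$X_{a(l)}\,X_{b(l)}\,X_{c(l)}=T_l,\qquad l=1,\dots,s,\tag{3}$$
*which is solvable in $H$ if and only if $n\in\mathcal S$. The maps $a,b,c$ take values in three disjoint index sets, and each $T_l$ is one of $1,\xi,\eta,\zeta^n$. Only the exponent in $\zeta^n$ depends on $n$.*

**Proof.** By the theorem of Davis, Putnam, Robinson and Matiyasevich [Mat], there is an integer polynomial $P$ such that $n\in\mathcal S$ if and only if $P(n,n_1,\dots,n_r)=0$ has an integer solution. With further unknowns, this becomes a system of equations of the forms
$$n_i=1,\qquad n_i=n,\qquad n_i+n_j=n_k,\qquad n_in_j=n_k.$$

Represent $n_i$ by $z_i=\zeta^{n_i}$. That $z_i$ is a power of $\zeta$ is expressed by $[z_i,\xi]=[z_i,\eta]=1$. The first three forms translate directly. By (1), $n_in_j=n_k$ holds if and only if there are $p,q\in H$ with
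$$[p,\xi]=[q,\eta]=1,\qquad [p,\eta]=z_i,\qquad [\xi,q]=z_j,\qquad [p,q]=z_k .$$

Introduce unknowns for constants, partial products and inverses. We then have unknowns $w_i$, indexed by a set with an involution $i\mapsto\bar\imath$ and an element $0=\bar0$. The equations are $w_0=1$, all $w_iw_{\bar\imath}=1$, and some of the form $w_iw_jw_k=T$ with $T\in\{1,\xi,\eta,\zeta^n\}$.

Now take three unknowns $X_i,X'_i,X''_i$ for each $i$. Replace $w_iw_jw_k=T$ by $X_iX'_jX''_k=T$, and the other equations by
$$X_iX'_{\bar\imath}X''_0=X_iX'_0X''_{\bar\imath}=X_0X'_iX''_{\bar\imath}=1\qquad\text{for all } i.\tag{4}$$
An old solution gives the new one $X_i=X'_i=X''_i=w_i$.

Conversely, a new solution remains one if $X_i,X'_i,X''_i$ are replaced by $X_iX_0^{-1}$, $X_0X'_iX''_0$, $(X''_0)^{-1}X''_i$. So assume $X_0=X''_0=1$. Then (4) gives $X'_0=1$, and further $X_i=X'_i=X''_i=X_{\bar\imath}^{-1}$. Thus $w_i=X_i$ solves the old system. $\square$

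Fix such a system. Its *graph* has one vertex for each equation $l$, and one vertex, called a *hub*, for each unknown. Let $V$ be the set of all vertices. The vertex $l$ is joined to $a(l)$, $b(l)$, $c(l)$ by edges of colours $1$, $2$, $3$, respectively. There are $s$ edges of each colour. They form disjoint *stars*, each consisting of a hub and the equations in which its unknown occurs.

We also need an extension of $H$. Let $W$ be the free left module with basis $(\varepsilon_v)_{v\in V}$ over the ring of integer $3\times3$ matrices. Let
$$G=W\rtimes H,\qquad (w,g)(w',g')=(w+gw',\,gg').$$

**Lemma 3.2.** *Any two conjugates of $\xi$ in $G$ commute. The same holds for $\eta$, and for each $\varepsilon_v$.*

**Proof.** A conjugate of $\xi$ has the form $((1-g)u,\,g)$ with $u\in W$ and $g=1+E_{12}+tE_{13}$. Two such matrices $g,g'$ satisfy $(1-g)(1-g')=(1-g')(1-g)=0$. Hence the product of $((1-g)u,g)$ and $((1-g')u',g')$ is, in either order,
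$$\bigl((1-g)u+(1-g')u',\ gg'\bigr).$$
For $\eta$, use $g=1+E_{23}+tE_{13}$. The conjugates of $\varepsilon_v$ lie in the abelian group $W$. $\square$

## 4. The three links

**The base.** Let $R=x\cup y$ be the trivial link, bounding two disjoint discs. Its group $F$ is free on meridians $\mu_x,\mu_y$, and the word of a loop is read from its intersections with the discs. Let $\pi:F\to H$ send $\mu_x,\mu_y$ to $\xi,\eta$.

Choose an arc $\tau_x$ with ends on $x$ which otherwise avoids the disc of $x$, and which pierces the disc of $y$ once. Choose it so that it forms a trefoil with a chord of the disc of $x$. Choose a disjoint arc $\tau_y$ likewise, with $x$ and $y$ exchanged.

Let $\beta_x,\beta_y$ be thin closed ball neighbourhoods of these arcs. Let $R'$ arise from $R$ by the crossing change along the arc in each ball. Both components of $R'$ are twisted doubles of the trefoil. They are therefore non-trivial knots of genus one.

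Put
$$M=S^3\setminus(R\cup\beta_x\cup\beta_y),\qquad M_0=S^3\setminus R,\qquad M_1=S^3\setminus R'.$$
We place $\infty$ on $x$ outside the two balls, so that all three are open subsets of $\mathbb R^3$. Let $N_j$ be the kernel of $\pi_1(M)\to\pi_1(M_j)$. By Lemma 2.1 and (2),
$$\pi_1(M)/N_0N_1=F\big/\bigl\langle\!\bigl\langle[\mu_x,\mu_y\mu_x\mu_y^{-1}],\,[\mu_y,\mu_x\mu_y\mu_x^{-1}]\bigr\rangle\!\bigr\rangle=H.\tag{5}$$

**Chains.** Fix a ball $\Omega\subset M$, which serves as base point, and disjoint balls $B_v$ $(v\in V)$ in its interior. For each edge, fix attaching points on the balls at its two ends, all of them different.

An *arc system* consists of disjoint framed arcs in $M$ (or in $M_j$), one for each edge of certain colours. Each arc joins the attaching points of its edge and otherwise avoids the balls. Isotopies of arc systems, written $\simeq$, keep all the $B_v$ fixed.

To an arc system $A$ we associate a link $\operatorname{Ch}(R,A)$. It consists of $R$ and the following components.

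* For each vertex $v$, a round circle $O_v\subset B_v$.
* For each edge $e=(h,l)$ which has an arc in $A$, the boundary $O_e$ of a narrow band along this arc, following its framing. The band is prolonged in a fixed way into $B_h$ and $B_l$, where $O_h$ and $O_l$ each pierce it once. Here and below $h$ denotes the hub.
* For each other edge $e=(h,l)$, a small meridian $O_e$ of $O_h$.

We define $\operatorname{Ch}(R',A)$ in the same way. Arc systems isotopic in $M_0$ give the same link $\operatorname{Ch}(R,\cdot)$, and those isotopic in $M_1$ give the same $\operatorname{Ch}(R',\cdot)$.

One crossing change between $O_e$ and $O_l$ frees the end of the band in $B_l$. The band can then be shortened until $O_e$ is a small meridian of $O_h$. Therefore:

> Deleting all arcs of one colour from $A$ is achieved by $s$ crossing changes.

**Pushing the balls.** The next lemma describes a familiar kind of motion (compare [Go]). Functions $V\to\pi_1(M)$ are multiplied pointwise. Fix an arc system $Y_1\cup Y_2\cup Y_3$ inside $\Omega$, the index being the colour.

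**Lemma 4.1.** *For each $g:V\to\pi_1(M)$ there is a compactly supported isotopy of $M$ which carries every $B_v$ around a loop in the class $g(v)$ and returns it identically. Write $A\cdot g$ for the image of an arc system $A$ under its final map. The isotopies can be chosen so that:*

*(a) $(A\cdot g)\cdot g'\simeq A\cdot(gg')$ in $M$.*

*(b) If all $g(v)$ lie in $N_j$, then $A\cdot g\simeq A$ in $M_j$.*

*(c) If $g$ is constant on each star of colour $i$, then $Y_i\cdot g\simeq Y_i$ in $M$.*

**Proof.** The space of orientation-preserving embeddings $\bigsqcup B_v\to M$ is weakly equivalent to the space of positive frames at distinct points. The diagonals have codimension $3$, and $M\subset\mathbb R^3$ is parallelized. So the fundamental group of this space is $(\pi_1(M)\times\mathbb Z_2)^V$.

Take a loop of embeddings in the class $(g,0)$, and extend it to an ambient isotopy. Restriction of diffeomorphisms to the balls is a fibration [Pa]. Hence the final map depends, up to isotopy fixing the balls, only on the class of the loop. Concatenating loops gives (a). The same argument in $M_j$ gives (b).

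For (c), note that the components of $Y_i\cup\bigcup B_v$ are thickened trees, and so have disjoint ball neighbourhoods in $\Omega$. Carry these larger balls around loops in the prescribed classes, with trivial $\mathbb Z_2$ coordinates. On the $B_v$ this induces a loop in the class $(g,0)$, and the final map fixes $Y_i$. $\square$

Combining the three parts, we find:
$$Y_i\cdot k\simeq Y_i\cdot g\ \text{ in } M_j,\quad\text{if } kg^{-1}\text{ is constant modulo } N_j\text{ on each star of colour } i.\tag{6}$$

**The links.** Let $\kappa(l)\in\pi_1(M)$ be a lift of $T_l$ under (5), and let $\kappa=1$ on all hubs. After a small perturbation of the pushing map, $(Y_1\cup Y_2)\cdot\kappa$ is disjoint from $Y_3$, and $Y_1\cdot\kappa$ is disjoint from $Y_2$. We define three links, together with numbers $r_i$:

| link | definition | missing colour | $r_i$ |
|---|---|---|---|
| $L_1$ | $\operatorname{Ch}(R',\ Y_1\cup Y_2)$ | $3$ | $s+2$ |
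| $L_2$ | $\operatorname{Ch}(R,\ Y_2\cup Y_3)$ | $1$ | $s$ |
| $L_3$ | $\operatorname{Ch}(R,\ (Y_1\cdot\kappa)\cup Y_3)$ | $2$ | $s$ |

Only $L_3=L_3(n)$ depends on $n$. The arcs $Y_1\cdot\kappa$ are obtained by prolonging those of $Y_1$ along loops which spell the words $T_l$. Thus a diagram of $L_3(n)$ can be computed from $n$.

**Lemma 4.2.** *For $i\ne j$ we have $d(L_i,L_j)\le r_i+r_j$.*

**Proof.** For the pairs $(1,2)$, $(2,3)$, $(3,1)$, consider $\operatorname{Ch}(R,A)$ with, respectively,
$$A=Y_1\cup Y_2\cup Y_3,\qquad A=(Y_1\cdot\kappa)\cup Y_2\cup Y_3,\qquad A=\bigl((Y_1\cup Y_2)\cdot\kappa\bigr)\cup Y_3 .$$
Either link $L_i$ of the pair is obtained by deleting one colour and, if $i=1$, changing $R$ to $R'$. This takes $r_i$ crossing changes. In the last case we use that pushing is an ambient isotopy, so that $\operatorname{Ch}(R',(Y_1\cup Y_2)\cdot\kappa)=L_1$. $\square$

## 5. A median from a solution

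We now seek one arc system which serves all three links. The next lemma says that the mutual position of two colours can be prescribed without disturbing their positions relative to the third. Finger moves of this kind are a usual tool in realization problems for spatial graphs; see for example [TY].

**Lemma 5.1.** *Let $A\cup A'\cup A''$ be an arc system in $M$, divided into its three colours, and let $j\in\{0,1\}$. Let $D\cup D'$ be an arc system in $M_j$ such that, separately, $D\simeq A$ and $D'\simeq A'$ in $M_j$. Then there is $\hat A\subset M$, disjoint from $A'\cup A''$, such that*
$$\hat A\cup A'\simeq D\cup D'\ \text{ in } M_j\qquad\text{and}\qquad \hat A\cup A''\simeq A\cup A''\ \text{ in } M.$$

**Proof.** After an ambient isotopy of $M_j$, assume $D'=A'$. A generic isotopy from $A$ to $D$ passes through $A'$ finitely often. So $D\cup A'$ arises from $A\cup A'$ by isotopies in $M_j$ and finitely many *finger moves*. In such a move, a short piece of an arc of the first colour is pushed along a narrow band, and then through an arc of the second colour.

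We perform these moves inductively. Suppose that $\hat A\subset M$ is disjoint from $A'\cup A''$ and satisfies the second assertion, and that $\hat A\cup A'$ is isotopic in $M_j$ to the system reached so far. This isotopy transports the band of the next move to a band from $\hat A$ to $A'$.

Each of $\beta_x,\beta_y$ is a regular neighbourhood of its two strands together with an arc between them. By general position we can therefore move the band off $\beta_x\cup\beta_y\cup A''$, keeping $\hat A\cup A'$ fixed. Perform the finger move along it. If $A'$ is ignored, the finger retracts inside $M\setminus A''$. So the second assertion persists. $\square$

**Proposition 5.2.** *If (3) is solvable in $H$, there is a link $L$ with $d(L,L_i)\le r_i$ for $i=1,2,3$.*

**Proof.** Lift a solution to elements $X_h\in\pi_1(M)$. By (3) and (5), the elements $X_{a(l)}X_{b(l)}$ and $\kappa(l)X_{c(l)}^{-1}$ agree modulo $N_0N_1$. Hence there is $k(l)\in\pi_1(M)$ with
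$$k(l)\equiv X_{a(l)}X_{b(l)}\pmod{N_1},\qquad k(l)\equiv\kappa(l)X_{c(l)}^{-1}\pmod{N_0}.$$
Put $k=1$ on the hubs. Let $A_1=Y_1\cdot k$, perturbed to be disjoint from $Y_2\cup Y_3$.

Define two more functions on $V$. In the table, $a,b,c$ stand for hubs of colours $1,2,3$.

| | $a$ | $b$ | $c$ | $l$ |
|---|---|---|---|---|
| $g$ | $X_a^{-1}$ | $X_b$ | $1$ | $X_{b(l)}$ |
| $g'$ | $1$ | $1$ | $X_c^{-1}$ | $X_{c(l)}^{-1}$ |

The function $g$ is constant on each star of colour $2$, and $kg^{-1}\equiv X_a$ modulo $N_1$ on the star of $a$. By (6),
$$Y_2\simeq Y_2\cdot g\quad\text{and}\quad A_1\simeq Y_1\cdot g\qquad\text{in } M_1.$$
By Lemma 5.1 we may alter $A_1$, within its isotopy class in $M$, so that
$$A_1\cup Y_2\simeq(Y_1\cup Y_2)\cdot g\qquad\text{in } M_1.\tag{7}$$

Similarly, $g'$ is constant on each star of colour $3$, and $k(\kappa g')^{-1}\equiv1$ modulo $N_0$ on the stars of colour $1$. Thus
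$$Y_3\simeq Y_3\cdot g'\quad\text{and}\quad A_1\simeq(Y_1\cdot\kappa)\cdot g'\qquad\text{in } M_0.$$
A second application of Lemma 5.1, with $A''=Y_2$, preserves (7) and achieves
$$A_1\cup Y_3\simeq\bigl((Y_1\cdot\kappa)\cup Y_3\bigr)\cdot g'\qquad\text{in } M_0.\tag{8}$$

Let $L=\operatorname{Ch}(R,\ A_1\cup Y_2\cup Y_3)$. Deleting colour $1$ gives $L_2$. Deleting colour $2$ gives $L_3$, by (8). Deleting colour $3$ and changing $R$ to $R'$ gives $L_1$, by (7). $\square$

## 6. A solution from a median

Throughout this section we allow a local knot to be tied in each component, the same one in $L_1$, $L_2$ and $L_3$. This will be needed in §7.

For a link $L$ with the same labels as the $L_i$, let $L^{(i)}$ be the sublink obtained by omitting the $O_e$ whose colour is missing in $L_i$.

**Lemma 6.1.** *For $i\neq j$ we have $d(L_i,L_j)\ge r_i+r_j$. If $\sum_i d(L,L_i)\le3s+2$, then*
$$L^{(i)}\text{ is homotopic to } L_i^{(i)}\quad\text{for } i=1,2,3.\tag{9}$$

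**Proof.** Consider the $3s$ numbers $|\operatorname{lk}(O_e,O_l)|$, for the edges $e=(h,l)$, and the knot types of $x$ and $y$. A crossing change affects at most one of these $3s+2$ invariants.

Each invariant takes one value on two of the $L_i$ and a different value on the third, which we call exceptional for it. For an edge, the exceptional link is the one missing its colour. For the two knot types it is $L_1$, by additivity of the genus. So $L_i$ is exceptional for exactly $r_i$ invariants. This proves the first claim.

Now take sequences from $L$ to the three links, with at most $3s+2$ changes in total. Each invariant must change somewhere. Hence each changes exactly once, and there are no other crossing changes. The two sequences in which an invariant stays constant end in links on which it agrees. So it changes in the sequence leading to its exceptional link.

Thus the sequence from $L$ to $L_i$ consists of self-crossing changes and of changes involving components omitted from $L^{(i)}$. $\square$

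To use (9), we need an invariant of homotopy. It rests on Milnor's observation [Mi] that homotopy preserves the quotient of the link group in which each meridian commutes with its conjugates.

**Proposition 6.2.** *If some link $L$ satisfies (9), then (3) is solvable in $H$.*

**Proof.** For an edge $e=(h,l)$ whose colour is present in $L_i$, put $f_i(e)=T_l$ if $i=3$ and $e$ has colour $1$, and $f_i(e)=1$ otherwise. In any of our links, let $U$ be the sublink formed by $x$, $y$ and all $O_v$.

Given orientations of $x$ and $y$, call a homomorphism $\rho:\pi_1(S^3\setminus U)\to G$ *of type $i$* if:

* it sends meridians of $x$, $y$, $O_v$ to conjugates of $\xi$, $\eta$, $\pm\varepsilon_v$, respectively;
* for each $e=(h,l)$ whose colour is present in $L_i$, it sends the loop $O_e$ to a conjugate of $\pm\varepsilon_h\pm f_i(e)\varepsilon_l$, for some signs.

*Step 1. The existence of a homomorphism of type $i$ is invariant under homotopy of $L^{(i)}$.*

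A self-crossing change of $O_e$ preserves its free homotopy class in $S^3\setminus U$. Consider a self-crossing change of a component of $U$, in a ball $\beta$. By Lemma 3.2, $\rho$ kills the commutator of the two meridians in $\beta$. By Lemma 2.1, its restriction to the complement of $U\cup\beta$ factors through the new link group. All loops in the definition can be taken outside $\beta$, so the new homomorphism again has type $i$.

*Step 2. Homomorphisms of all three types exist for $L$.*

In $\operatorname{Ch}(R,A)$ the sublink $U$ is trivial. Its group is free on $\mu_x,\mu_y$ and meridians $\mu_v$ lying in $\Omega$. If $e=(h,l)$ has an arc in $A$, then $O_e$ is conjugate to $\mu_h^{\pm1}w\mu_l^{\pm1}w^{-1}$. Here $w\in F$ is the class of the arc, run from $h$ to $l$ and closed in $\Omega$. For the arcs of $Y_1,Y_2,Y_3$ we have $w=1$. For those of $Y_1\cdot\kappa$ we have $\pi(w)=T_l$.

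Hence $\mu_x\mapsto\xi$, $\mu_y\mapsto\eta$, $\mu_v\mapsto\varepsilon_v$ is of type $3$ on $L_3$, of type $2$ on $L_2$, and of type $1$ on $\operatorname{Ch}(R,Y_1\cup Y_2)$, which is homotopic to $L_1$. In the last two cases all $w$ are trivial, so the construction works for any orientations of $x$ and $y$. Local knots can be removed by homotopy.

Orient $x,y\subset L$ by the homotopy to $L_3^{(3)}$. Then (9) and Step 1 give homomorphisms $\rho_1,\rho_2,\rho_3$ of the three types, all on the group of $U\subset L$.

*Step 3. Comparison of the $\rho_i$.*

By (9), the sublink $U\subset L$ is homotopically trivial. Self-crossing changes of $U$ can be performed within $L$, and they preserve (9). So we may assume from the outset that $U$ is trivial. Its group is then free on meridians, which we again call $\mu_x,\mu_y,\mu_v$. We again write $F=\langle\mu_x,\mu_y\rangle$.

The images in $H$ of $\rho_i(\mu_x)$ and $\rho_i(\mu_y)$ are $\xi$ and $\eta$, each multiplied by a power of $\zeta$. By (1), we can conjugate $\rho_i$ so that they are $\xi$ and $\eta$. By Lemma 3.2 and (2), $\rho_i|_F$ kills $\ker\pi$. Moreover,
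$$\rho_i(\mu_v)=\pm\gamma_i(v)\,\varepsilon_v\qquad\text{for some }\gamma_i(v)\in H.$$

For an edge $e=(h,l)$, fix a word representing $O_e$, and write it as
$$\Bigl(\prod_t w_t\,\mu_{v_t}^{\,\delta_t}\,w_t^{-1}\Bigr)\,w,\qquad w_t,w\in F,\quad\delta_t=\pm1.$$
Put $P_v=\sum_{t:\,v_t=v}\delta_t\,\pi(w_t)$. These matrices do not depend on $i$.

Let the colour of $e$ be present in $L_i$. Then $\rho_i(O_e)\in W$, so $\pi(w)=1$, and therefore $\rho_i(w)=1$. It follows that
$$\sum_v\pm P_v\,\gamma_i(v)\,\varepsilon_v=\rho_i(O_e)=q\,\bigl(\pm\varepsilon_h\pm f_i(e)\varepsilon_l\bigr)$$
for some $q\in H$. Comparing coefficients shows that $P_h$ is invertible, and that
$$P_h^{-1}P_l=\pm\gamma_i(h)\,f_i(e)\,\gamma_i(l)^{-1}.$$
Since $-1\notin H$, the element $\gamma_i(h)f_i(e)\gamma_i(l)^{-1}$ is the same for the two links $L_i$ in which the colour of $e$ is present.

Apply this to the three edges at $l$, whose hubs we abbreviate as $a,b,c$:
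$$\begin{aligned}
\gamma_3(a)\,T_l\,\gamma_3(l)^{-1}&=\gamma_1(a)\,\gamma_1(l)^{-1},\\
\gamma_1(b)\,\gamma_1(l)^{-1}&=\gamma_2(b)\,\gamma_2(l)^{-1},\\
\gamma_2(c)\,\gamma_2(l)^{-1}&=\gamma_3(c)\,\gamma_3(l)^{-1}.
\end{aligned}$$
For hubs $a,b,c$ of colours $1,2,3$, define
$$X_a=\gamma_3(a)^{-1}\gamma_1(a),\qquad X_b=\gamma_1(b)^{-1}\gamma_2(b),\qquad X_c=\gamma_2(c)^{-1}\gamma_3(c).$$
The last two equations give $\gamma_1(l)^{-1}\gamma_2(l)=X_{b(l)}$ and $\gamma_2(l)^{-1}\gamma_3(l)=X_{c(l)}$. The first then gives
$$T_l=X_{a(l)}\,\gamma_1(l)^{-1}\gamma_3(l)=X_{a(l)}X_{b(l)}X_{c(l)}.$$
This holds for every $l$, so (3) is solved. $\square$

## 7. Proof of the theorem, and applications

**Proof of Theorem 1.1.** For labelled links, (a) follows from Lemmas 4.2 and 6.1, and it implies $m\ge3s+2$. If $n\in\mathcal S$, equality holds by Lemma 3.1 and Proposition 5.2. If equality holds, then $n\in\mathcal S$ by Lemma 6.1, Proposition 6.2 and Lemma 3.1.

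To remove the labels, let $N=3s+2$, and number the components $1,2,3,\dots$. In all three links, tie $q(N+3)$ right-handed trefoils in component number $q$. The upper bounds remain valid, since crossing changes can be made away from the local knots. The results of §6 were proved with local knots allowed.

Before the tying, every component has signature at most $2$ in absolute value. Afterwards, the signatures of two components with different numbers, taken from any of the three links, differ by at least $2(N+3)-4>2N$. So every sequence of at most $N$ crossing changes between two of the links respects the labels.

This gives (a) for unlabelled links. For (b), suppose that an unlabelled link $L$ is joined to the three links by at most $N$ changes in total. Label it by the sequence to $L_1$. Then the other two sequences respect the labels too, and the labelled result applies. $\square$

From now on let $\mathcal S$ be non-recursive.

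The unlinking number measures the distance to one fixed link. Replacing this link by the shortest sequences between two fixed links already gives a non-computable invariant.

**Corollary 7.1.** *There are links $L_1,L_2$ such that no algorithm computes the distance of a given link from the set*
$$I=\{\,L:\ d(L_1,L)+d(L,L_2)=d(L_1,L_2)\,\}.$$

**Proof.** By Theorem 1.1, $d(L_3(n),I)\le s$ if and only if $n\in\mathcal S$. $\square$

**Corollary 7.2.** *No algorithm computes $m$ up to a bounded additive error.*

**Proof.** Fix $t$, and replace each labelled $L_i$ by the split union of $t$ copies. If $n\in\mathcal S$, then $m\le t(3s+2)$. A crossing change affects at most one of the $t$ sublinks which correspond to the copies. So if $n\notin\mathcal S$, then $m\ge t(3s+3)$. Remove the labels as above, with $N=t(3s+3)$. An approximation with error less than $t/2$ would decide $\mathcal S$. $\square$

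Finally, a median can be far more complicated than the links it lies between.

**Corollary 7.3.** *There is no computable function $\varphi$ such that, for every $n\in\mathcal S$, the triple $L_1,L_2,L_3(n)$ has a median with at most $\varphi(n)$ crossings.*

**Proof.** Habegger and Lin [HL] give an algorithm deciding whether two ordered oriented links are homotopic. Given $\varphi$, we could therefore test whether some link with at most $\varphi(n)$ crossings has a labelling which satisfies (9). By Lemma 6.1 and Proposition 6.2, this happens exactly if $n\in\mathcal S$. $\square$

## 8. Problems

The construction uses the third link essentially. Lemma 4.2 shows that any two of our links can be joined optimally, whether or not (3) has a solution. So the central problem remains.

**Question 8.1.** Is the Gordian distance of two links computable? Is the unknotting number?

The unknowns of (3) appear as motions of split pieces of a link, and the crossing changes are located by linking numbers. Neither is available for knots.

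**Question 8.2.** Is it decidable whether three knots have a median? What is the least number of components for which the problem is undecidable?

The distances in Theorem 1.1 are fixed, but they grow with the size of the Diophantine system.

**Question 8.3.** Is it decidable whether three links can each be obtained from one common link by a single crossing change?
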